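\documentclass[12pt]{article}
\usepackage[top=2.54cm, bottom=2.54cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A short proof of the Chen--Ma theorem on paths with equal-degree endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Answering a question of Erd\H{o}s and Hajnal, Chen and Ma proved that for $n\ge 600$, every graph with
$2n+1$ vertices and at least $n^2+n$ edges, other than $K_{n,n+1}$, contains a path of length three whose
endpoints have equal degree. Liu and Zeng extended this to all $n\ge 2$.
We give a short, self-contained proof for all $n\ge 2$, which sums the degrees inside and outside the
neighborhood of one vertex of maximum degree. The same count also applies to graphs of even order.
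\end{abstract}

\section{Introduction}
Some degree is repeated in every graph with two or more vertices, and in a dense graph one may hope to find a
repeated degree at the two ends of a short path. Call a graph \emph{admissible} if the endpoints of every path
of length three in it have different degrees. The graph $K_{n,n+1}$ is admissible, because such a path starts
and ends in different parts. In 1991, Erd\H{o}s and Hajnal asked whether one more edge is already too many
(see also \cite{Bloom}).

\begin{problem}[Erd\H{o}s--Hajnal \cite{E91}]\label{prob}
Must a graph with $2n+1$ vertices and $n^2+n+1$ edges fail to be admissible?
\end{problem}

Chen and Ma \cite{CM} gave a positive answer by proving the following stronger statement for $n\ge 600$.
Liu and Zeng \cite{LZ} then established it for all $n\ge2$. Our purpose is to give a much simpler proof.

\begin{theorem}[\cite{CM,LZ}]\label{thm:odd}
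Let $n\ge 2$. If $G$ is an admissible graph with $2n+1$ vertices and at least $n^2+n$ edges, then
$G$ is isomorphic to $K_{n,n+1}$.
\end{theorem}

Both earlier proofs compare the maximum degree $\Delta$ with the largest repeated degree $\beta$.
Chen and Ma show, by an optimization with several cases, that $\beta\ge\Delta-1$ or $\Delta\le n+1$
\cite[Lemma~5]{CM}. They deduce that $\Delta\le n+O(\sqrt n)$, and then count triangles to get
$\Delta>17n/16$ in any counterexample. Liu and Zeng replace these last two steps by a count of non-edges around
two pairs of equal-degree vertices. They still rely on the optimization lemma, and they treat $n\le4$ separately.

Our proof does without $\beta$, the optimization, and the counts of triangles and non-edges. We fix a vertex $u$
of maximum degree and ask whether some non-neighbor of $u$ has the same degree. If one does, we argue as in the
familiar maximum-degree proof of Mantel's theorem. If none does, a degree count shows that $G$ has at most
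$\frac12\binom{2n+1}{2}+1$ edges, which is too few for $n\ge3$.

The ingredients are closest to those of \cite{CM}. The three elementary ways in which we find paths of length
three all occur there (in Lemmas~4, 6 and~7; we follow the numbering of the arXiv version). So does the idea of
summing degrees over the neighbors and the non-neighbors of $u$ (in Lemma~5). What is new is the dichotomy above,
together with a sharper count. Chen and Ma allow any number of neighbors of $u$ to have degree $2n+2-\Delta$,
whereas at most two can. After this saving, $\Delta$ cancels from the estimate and nothing is left to optimize.

The argument also gives the companion result for graphs of even order.

\begin{theorem}[\cite{CM,LZ}]\label{thm:even}
Let $n\ge 5$. If $G$ is an admissible graph with $2n$ vertices and at least $n^2-1$ edges, then
$G$ is isomorphic to $K_{n-1,n+1}$.
\end{theorem}

This was proved in \cite{CM} for sufficiently large $n$ and in \cite{LZ} for all $n\ge3$. We do not reprove its
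two smallest cases, $n=3$ and $n=4$.

\medskip

Sections~\ref{sec:odd} and~\ref{sec:even} contain the proofs of Theorems~\ref{thm:odd} and~\ref{thm:even}.
Section~\ref{sec:disc} records a by-product and discusses longer paths.

\medskip

All graphs are finite and simple, and the length of a path is its number of edges. We write $N(x)$ and $d(x)$
for the neighborhood and the degree of a vertex $x$, and $e(G)$ for the number of edges of $G$.

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}
We state the lemmas for graphs of any order, so that they can be used again in Section~\ref{sec:even}.
Let $G$ be an admissible graph on $t$ vertices, and fix a vertex $u$ of maximum degree $\Delta$. Put
\[
A:=N(u),\qquad S:=V(G)\setminus A,\qquad s:=|S|=t-\Delta,\qquad m:=\Delta-s.
\]
Note that $u\in S$. Admissibility says that for distinct vertices $x$ and $y$,
\begin{equation}\label{eq:key}
\text{if $d(x)=d(y)$, then no edge joins $N(x)\setminus\{y\}$ to $N(y)\setminus\{x\}$.}
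\end{equation}

\medskip

\noindent{\bf \underline{The two alternatives.}}
The first alternative is the one that produces the extremal graph.

\begin{lemma}\label{lem:twin}
If some vertex of $S\setminus\{u\}$ has degree $\Delta$, then $e(G)\le \Delta s$, with equality only if
$G\cong K_{s,\Delta}$.
\end{lemma}

\begin{proof}
Let $v$ be such a vertex. As $u$ and $v$ are non-adjacent, \eqref{eq:key} shows that every $w\in A$ has all its
neighbors in $V(G)\setminus N(v)$, a set of size $s$. So the $\Delta$ vertices of $A$ have degree at most $s$,
while the $s$ vertices of $S$ have degree at most $\Delta$. Hence $2e(G)\le 2\Delta s$.

If equality holds, then $N(w)=V(G)\setminus N(v)$ for every $w\in A$. Since $w\notin N(w)$, this gives
$A\subseteq N(v)$, and so $A=N(v)$. Thus every vertex of $A$ is adjacent to every vertex of $S$, which accounts
for all $\Delta s$ edges.
\end{proof}

For the second alternative, we show that the degrees in $A$ still cannot exceed $s$ by much in total.

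\begin{lemma}\label{lem:excess}
If $\Delta\ge4$ and $m\ge1$, then $\displaystyle\sum_{w\in A}\bigl(d(w)-s\bigr)\le \binom m2+1$.
\end{lemma}

\begin{proof}
{\bf Case 1}: no vertex of $A$ has degree $\Delta$.
Then every term of the sum is at most $m-1$. Suppose that two vertices $w,w'\in A$ have the same degree. Then
\begin{equation}\label{eq:mate}
\text{$w$ has no neighbor in $A\setminus\{w'\}$,}
\end{equation}
since such a neighbor $z$ would give the path $wzuw'$. Hence $d(w)\le s+1$. If a third vertex $w''\in A$ also has
this degree, then \eqref{eq:mate} holds for both $w'$ and $w''$, so $w$ has no neighbor in $A$ and $d(w)\le s$.
Therefore, among the terms $d(w)-s$, the value $1$ occurs at most twice and each larger value at most once.
The sum is thus at most $1+\sum_{j=1}^{m-1}j=\binom m2+1$.

\medskip

{\bf Case 2}: some $v\in A$ has degree $\Delta$.
Let $w\in A\setminus\{v\}$. By \eqref{eq:key}, $w$ is adjacent to none of the $\Delta-1$ vertices of
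$N(v)\setminus\{u\}$, so $d(w)\le s+1$. If $w\notin N(v)$, then $v$ and $w$ are two further vertices outside
$N(w)$, so $d(w)\le s-1$. Moreover, any two vertices $w,w'\in A\cap N(v)$ have different degrees, because of the
path $wuvw'$. Hence, of the $\Delta-1\ge3$ vertices in $A\setminus\{v\}$, at most one has degree $s+1$, at most
one has degree $s$, and the rest have smaller degree. Together they contribute at most $0$ to the sum.
The vertex $v$ contributes $m$, and $m\le\binom m2+1$ since $(m-1)(m-2)\ge0$.
\end{proof}

\begin{lemma}\label{lem:half}
If $\Delta\ge4$, $m\ge1$, and no vertex of $S\setminus\{u\}$ has degree $\Delta$, then $2e(G)\le\binom t2+2$.
\end{lemma}

\begin{proof}
The degrees in $S$ add up to at most $\Delta s-(s-1)$. By Lemma~\ref{lem:excess}, those in $A$ add up to at most
$\Delta s+\binom m2+1$. Substituting $\Delta=(t+m)/2$ and $s=(t-m)/2$, we get
\[
2e(G)\le 2\Delta s+\binom m2-s+2=\frac{t^2-m^2}{2}+\frac{m^2-m}{2}-\frac{t-m}{2}+2=\binom t2+2. \qedhere
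\]
\end{proof}

\medskip

\noindent{\bf \underline{Completing the proof.}}
Now let $t=2n+1$ and $e(G)\ge n^2+n$. The average degree exceeds $n$, so $\Delta\ge n+1$ and $m\ge1$.
Suppose that $n\ge3$. Then $\Delta\ge4$ and
\[
2e(G)\ge 2n^2+2n>2n^2+n+2=\binom t2+2.
\]
By Lemma~\ref{lem:half}, some vertex of $S\setminus\{u\}$ has degree $\Delta$. Lemma~\ref{lem:twin} then gives
\[
n^2+n\le e(G)\le\Delta(2n+1-\Delta)\le n^2+n.
\]
Equality holds throughout, so $\Delta=n+1$ and $G\cong K_{n,n+1}$. This proves the theorem for all $n\ge3$.

\medskip

\noindent{\bf \underline{Graphs on five vertices.}}
It remains to check $n=2$, where $e(G)\ge6$ and $\Delta\in\{3,4\}$.

If $\Delta=4$, then $A$ spans at least two edges. Write $A=\{w,w',z,z'\}$, where $w$ and $w'$ have the same degree
in $G-u$, and hence in $G$. By \eqref{eq:mate}, the edges inside $A$ must be exactly $ww'$ and $zz'$.
But then both ends of the path $ww'uz$ have degree $2$.

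So $\Delta=3$. As the degrees add up to at least $12$, some $v\ne u$ also has degree $3$. If $v\notin A$, then
$G\cong K_{2,3}$ by Lemma~\ref{lem:twin}. Suppose that $v\in A$, so that $N(u)\setminus\{v\}$ and
$N(v)\setminus\{u\}$ are two-element subsets of the other three vertices. If they differ, then \eqref{eq:key}
forbids every edge among those three vertices, and $e(G)=5$. If both equal $\{w,w'\}$, then the path $wuvw'$
forces $\{d(w),d(w')\}=\{2,3\}$, say with $d(w)=3$, and both ends of the path $uw'vw$ have degree $3$.
Either outcome is a contradiction, and Theorem~\ref{thm:odd} follows. \qed

\section{Proof of Theorem~\ref{thm:even}}\label{sec:even}
We keep the notation of Section~\ref{sec:odd}, now with $t=2n$, $n\ge5$ and $e(G)\ge n^2-1$.
The average degree exceeds $n-1$, so $\Delta\ge n$.

Suppose that $\Delta=n$. Then at most two vertices have degree less than $n$. Hence one of the $n-1$ vertices of
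$S\setminus\{u\}$, say $v$, has degree $n$. The $n$-element sets $N(u)$ and $N(v)$ both lie in
$V(G)\setminus\{u,v\}$, so they share a vertex $z$. One of the $n-1$ vertices of $A\setminus\{z\}$, say $w$,
also has degree $n$. Now the path $wuzv$ contradicts admissibility.

Thus $\Delta\ge n+1$. Since $2e(G)\ge 2n^2-2>2n^2-n+2=\binom t2+2$, Lemma~\ref{lem:half} shows that some vertex
of $S\setminus\{u\}$ has degree $\Delta$. By Lemma~\ref{lem:twin},
\[
n^2-1\le e(G)\le\Delta(2n-\Delta)\le n^2-1,
\]
and therefore $\Delta=n+1$ and $G\cong K_{n-1,n+1}$. \qed

\section{Discussion and open problems}\label{sec:disc}
The lemmas give some information below the extremal number of edges as well. Every admissible graph with
$t\ge6$ vertices and maximum degree $\Delta$ satisfies
\[
e(G)\le\max\left\{\Delta(t-\Delta),\ \frac12\binom t2+1\right\}.
\]
For $\Delta>t/2$ this follows from Lemmas~\ref{lem:twin} and~\ref{lem:half}, and for $\Delta\le t/2$ it follows from
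$e(G)\le\Delta t/2$. The first term is attained by $K_{\Delta,t-\Delta}$ when $t/2<\Delta<t$. We do not know how
close a graph with an odd cycle can come to this bound.

\begin{problem}
How many edges can a non-bipartite admissible graph on $t$ vertices have?
\end{problem}

Chen and Ma \cite{CM} also raised the corresponding questions for paths of any fixed length $\ell$.
For odd $\ell$ and large $n$, the graph $K_{n,n+1}$ is again the only extremal graph on $2n+1$ vertices.
This was shown by Liu and Zeng \cite{LZ5} for $\ell=5$ and by Zhao, Wang and Lu \cite{ZWL} for $\ell\ge7$.
For even $\ell\ge4$ and large even order, Chen, Liu and Zeng \cite{CLZ} proved that the half graph is the only
extremal graph. These proofs are long. Attwa, Az\'ocar Carvajal, Boyadzhiyska, Pierron and Taraz \cite{AABPT}
found a short proof of the asymptotic upper bound $(1/4+o(1))t^2$ for every $\ell\ge6$, which also sums a run of
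distinct large degrees. It would be interesting to know whether a count like ours gives the exact result for
longer odd paths.

\end{document}
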